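\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\hA}{\widehat{\mathsf{A}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
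\newcommand{\cQ}{\mathcal{Q}}
\newcommand\dgal[1]{\left\{\!\!\left\{#1\right\}\!\!\right\}}

\begin{document}

\title{Algebraic integrability from double (quasi-)Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a double (quasi-)Poisson bracket on a free algebra or on the group algebra of a free group, and an element whose powers are in involution. On $N\times N$ matrices this gives at most $N$ independent commuting Hamiltonians, while the dimension of the phase space grows like $N^2$. We prove that this is enough to integrate the system: the Zariski closure of every orbit is birational to a commutative algebraic group on which the flows are linear. No spectral parameter, $r$-matrix or second bracket is assumed. Under a condition on the spectrum, the result extends to Lax matrices over formally smooth algebras, and the orbit closures are isotropic. As an application, the modified Kontsevich system is integrable in the sense of Mishchenko and Fomenko on generic symplectic leaves in types $A,B,C,D$. We also show that, without any Hamiltonian structure, a sufficiently large non-abelian hierarchy of symmetries excludes isolated branch points. It follows that a Hamiltonian in two variables has an integrable non-abelian version only if its general level curves have genus at most one.
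\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A double Poisson or quasi-Poisson bracket $\dgal{-,-}$ on an associative algebra $A$, in the sense of Van den Bergh \cite{VdB}, attaches to each $H\in A$ a derivation $\{H,-\}$ of $A$. For every $N$, this derivation becomes a Hamiltonian system of matrix differential equations on the representation space $\Rep(A,N)$. Since the work of Mikhailov and Sokolov \cite{MS}, such a non-abelian system is called integrable when it belongs to an infinite hierarchy of symmetries or first integrals. The basic source of hierarchies is an element $h\in A$ such that
\begin{equation}\label{Eq:Inv}
 \{h^k,h^l\}\in[A,A]\qquad\text{for all }k,l\geq1 .
\end{equation}
The expectation behind this definition, stated in \cite{MS}, is that the matrix equations should then be integrable in a conventional sense.

A count of dimensions gives no support to this expectation. The functions $\tr h^k$ provide at most $N$ independent integrals, whereas the number of degrees of freedom is of order $N^2$. In a fixed dimension their involutivity says very little: for $N=1$ it holds for every $h$. Linearisation is usually proved one system at a time, from a Lax pair with a spectral parameter \cite{AvM,Gr,RS}.

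The Kontsevich system on $\CC\langle u^{\pm1},v^{\pm1}\rangle$ illustrates the difficulty. Wolf and Efimovskaya \cite{EW} found a Lax pair for it, and Arthamonov \cite{Art} established \eqref{Eq:Inv}. Arthamonov and Fairon \cite{AF} proved \eqref{Eq:Inv} for the modified Hamiltonian
\begin{equation}\label{Eq:hl}
 h_\lambda=u+v+u^{-1}+v^{-1}+\lambda(u^{-1}v^{-1}+vu),
\end{equation}
whose flows restrict to orthogonal and symplectic matrices. They obtained Liouville integrability, for generic $\lambda$, on the $2N$-dimensional $q$-Calogero--Moser spaces, and left the generic symplectic leaves open \cite[Rem.~7.3]{AF}. Involutivity of traces of powers is also known for matrices attached to non-commutative networks \cite{AOS,Ov}.

\medskip

Our first aim is to show that \eqref{Eq:Inv} alone integrates the system. The simplest form of the result is the following.

\begin{thm}\label{Thm:Free}
Let $A$ be a finitely generated free algebra, or the group algebra of a finitely generated free group, with any double Poisson or quasi-Poisson bracket. Let $h\in A$ satisfy \eqref{Eq:Inv}. For every $N\geq1$ and every $M\in\Rep(A,N)$, the Zariski closure of the orbit of $M$ under the flows of the functions $\tr h^k$ is birational to a connected commutative algebraic group, and the flows become translations.
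\end{thm}

Thus every solution is meromorphic for all complex times, and it is expressed through (possibly degenerate) abelian functions. The general statement, Theorem \ref{Thm:Main}, allows a matrix over a formally smooth algebra in place of $h$, so that it covers quivers and their localisations. It also shows that the orbit closures are isotropic. This yields a complete Poisson algebra of rational first integrals, that is, integrability in the sense of Mishchenko and Fomenko \cite{MF}. For \eqref{Eq:hl}, we get integrability on generic leaves for every $\lambda$ and in all classical types (Corollary \ref{Cor:Konts}). We do not identify the groups with Jacobians, and we do not construct a complete commutative family of regular integrals.

\medskip

Our second aim concerns hierarchies with no Hamiltonian structure. The Painlev\'e test and the search for symmetries are both used to classify non-abelian equations \cite{BS,BoS,SW}. Theorem \ref{Thm:Branch} connects the two: if the symmetries can move one general solution while keeping another at rest, then no solution has an isolated branch point. One consequence is an obstruction to non-abelianisation which involves no bound on degrees.

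\begin{thm}\label{Thm:Genus}
Let $A$ be $\CC\langle x,y\rangle$ with its canonical double Poisson bracket, or $\CC\langle u^{\pm1},v^{\pm1}\rangle$ with the double quasi-Poisson bracket of the one-holed torus. Let $H,H'\in A$ satisfy $\{H,H'\}\in[A,A]$, and let $f,f'$ be their abelianisations. If $1,f,f'$ are linearly independent, then each component of a general level curve of $f$ is an open subset of $\CC$, of $\CC^\times$ or of an elliptic curve, and the flow of $f$ on it is by translations.
\end{thm}

The proofs compare two solutions $M(t)$, $M'(t)$ by placing them on the diagonal of a block triangular representation. The difference $M-M'$ is then a horizontal section of a vector bundle, and the hierarchy lets us move $M$ and $M'$ separately. The resulting connection has poles where the two solutions have the same spectrum. In the Hamiltonian case we show that these poles can be removed by a change of lattice. After this change, the condition $M'(t)=M(t+\delta)$ can be read from algebraic data that are constant in $t$, which gives an addition theorem. The control of the poles comes from a current algebra that is forced by \eqref{Eq:Inv} (Proposition \ref{Pr:Current}). It is built by a non-commutative version of Dirac's constraint algorithm, and it may be compared with the theorem of Babelon and Viallet \cite{BV}, which derives an $r$-matrix from the involutivity of eigenvalues.

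\medskip

\textbf{Layout.} Section \ref{S:Basics} fixes notation and collects general facts on commuting flows. The current algebra is constructed in Section \ref{S:Current}, and the main theorem is proved in Section \ref{S:Linear}. Section \ref{S:Branch}, which is independent of these two sections, treats arbitrary hierarchies. Section \ref{S:Appl} contains the applications, including Theorems \ref{Thm:Free} and \ref{Thm:Genus}.

\section{Basics}\label{S:Basics}

Throughout, $A$ is a finitely generated $\CC$-algebra over $A_0=\oplus_s\CC e_s$, where the $e_s$ are orthogonal idempotents with sum $1$. We assume that $A$ is \emph{formally smooth}: morphisms of $A_0$-algebras out of $A$ lift along nilpotent extensions. Free algebras, group algebras of free groups, path algebras and their localisations have this property.

\subsection{Double brackets and Lax matrices}

We use the conventions of \cite{VdB,AF}. We write $u=u'\otimes u''$ and $u^\circ=u''\otimes u'$ for $u\in A^{\otimes2}$. A double bracket satisfies $\dgal{a,b}=-\dgal{b,a}^\circ$, is a derivation in $b$ for the outer bimodule structure, and vanishes on $A_0$. Its double Jacobiator is
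\[
 \dgal{a,b,c}=\dgal{a,\dgal{b,c}}_L+\tau\dgal{b,\dgal{c,a}}_L+\tau^2\dgal{c,\dgal{a,b}}_L ,
\]
where $\dgal{a,u}_L=\dgal{a,u'}\otimes u''$ and $\tau(a_1\otimes a_2\otimes a_3)=a_3\otimes a_1\otimes a_2$. The bracket is \emph{(quasi-)Poisson} if
\begin{equation}\label{Eq:Inner}
 \dgal{a,b,c}=c\,\Theta(a,b)-\Theta(a,b)\,c
\end{equation}
for the outer bimodule structure. Here $\Theta=0$ in the Poisson case, and in the quasi-Poisson case
\[
 \Theta(a,b)=\tfrac14\sum_s\big(e_sa\otimes e_sb\otimes e_s-e_sa\otimes e_s\otimes be_s-e_s\otimes ae_sb\otimes e_s+e_s\otimes ae_s\otimes be_s\big).
\]

Fix a dimension vector $\alpha$, and put $N=\sum_s\alpha_s$. The variety $\Rep(A,\alpha)$ is smooth and affine, and it carries the (quasi-)Poisson bracket $\{a_{ij},b_{kl}\}=\dgal{a,b}'_{kj}\dgal{a,b}''_{il}$. We recall the following facts from \cite{VdB}.
\begin{itemize}
\item The derivation $\{a,-\}=\dgal{a,-}'\dgal{a,-}''$ depends only on the class of $a$ in $A/[A,A]$. The commutator of $\{a,-\}$ and $\{b,-\}$ is $\{\{a,b\},-\}$.
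\item A derivation $D$ of $A$ over $A_0$ induces the vector field $M\mapsto M\circ D$ on $\Rep(A,\alpha)$, which we also denote by $D$. For $D=\{a,-\}$ this is the Hamiltonian vector field of the invariant function $\tr a$, and it preserves the bracket.
\item The smooth moduli space $\cM$ of simple representations of dimension $\alpha$ inherits a Poisson bracket.
\end{itemize}

\begin{defn}
A matrix $L\in\Mat_m(A)$ is a \emph{Lax matrix} if the elements $H_k=\sum_i(L^k)_{ii}$ satisfy $\{H_k,H_l\}\in[A,A]$ for all $k,l$. Its \emph{hierarchy} consists of the commuting derivations $D_k=\{H_k,-\}$.
\end{defn}

For a representation $M$, the matrix $L(M)$ has size $mN$. On an irreducible component $R$ of $\Rep(A,\alpha)$, write $\det(x-L(M))=c(x)\chi_M(x)$, where $c$ is the largest monic factor independent of $M$. We call $M\in R$ \emph{regular} if the roots of $\chi_M$ are simple and are not roots of $c$. This is a Zariski open condition, and it holds when $L(M)$ has simple spectrum.

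\subsection{Triangular representations}\label{ss:Tri}

Let $\sA$ be the algebra generated by the symbols $a_{ij}$, for $a\in A$ and $1\leq i,j\leq N$, subject to the defining relations of $\CC[\Rep(A,\alpha)]$ other than commutativity. This is the matrix reduction, or root algebra, of \cite{Be,LV}. A morphism $\sA\to B$ is the same as a representation of $A$ of dimension $\alpha$ with entries in $B$. Hence $\sA$ is formally smooth over $\CC$, and $\Rep(\sA,k)=\Rep(A,k\alpha)$.

The formula $\dgal{a_{ij},b_{kl}}=\dgal{a,b}'_{kj}\otimes\dgal{a,b}''_{il}$ is compatible with the relations, by the derivation rules. It defines a double bracket on $\sA$, which induces the given bracket on each $\Rep(A,k\alpha)$. Substituting it in the double Jacobiator gives
\begin{equation}\label{Eq:RootJac}
 \dgal{a_{ij},b_{kl},c_{pq}}=\dgal{a,b,c}'_{pj}\otimes\dgal{a,b,c}''_{il}\otimes\dgal{a,b,c}'''_{kq}.
\end{equation}
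The map $\tr\colon A\to\sA/[\sA,\sA]$, $a\mapsto\sum_ia_{ii}$, kills commutators and satisfies $\{\tr a,\tr b\}=\tr\{a,b\}$.

Let $E$ and $E^\circ$ be the subvarieties of $\Rep(A,2\alpha)$ formed by the representations
\[
 \begin{pmatrix}M&\xi\\0&M'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}M&0\\\xi^\circ&M'\end{pmatrix},\qquad M,M'\in R.
\]
By formal smoothness, these are vector bundles over $R\times R$. Both restrict to $TR$ on the diagonal. Let $\Omega$ and $\Omega^\circ$ be their duals. The off-diagonal entries of an element $a\in\sA$ define sections $\bd a$ of $\Omega$ and $\bd^\circ a$ of $\Omega^\circ$, with
\begin{equation}\label{Eq:Leib}
 \bd(ab)=M(a)\,\bd b+M'(b)\,\bd a,\qquad \bd^\circ(ab)=M'(a)\,\bd^\circ b+M(b)\,\bd^\circ a .
\end{equation}
The bracket of $\Rep(A,2\alpha)$ at the point $M\oplus M'$ gives a bundle map
\begin{equation}\label{Eq:beta}
 \beta\colon\Omega^\circ\to E,\qquad\langle\beta(\bd^\circ b),\bd a\rangle=M(\dgal{b,a}')\,M'(\dgal{b,a}'').
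\end{equation}
On the diagonal, $\beta$ sends a differential to its Hamiltonian vector. We shall also use the sections
\[
 e=M-M'\ \text{ of }E,\qquad\iota_\zeta=M'\zeta-\zeta M\ \text{ of }E^\circ\quad(\zeta\in\mathfrak{gl}_\alpha).
\]
The zero set of $e$ is the diagonal. On the diagonal, the $\iota_\zeta$ span the tangent spaces to the $\Gl_\alpha$-orbits.

A derivation $D$ of $A$ induces linear vector fields on $E$ and $E^\circ$, that is, connections along the vector field $(D,D)$ of $R\times R$. Commuting derivations give commuting connections. The sections $e$ and $\iota_\zeta$ are horizontal. If $D=\{a,-\}$, then $\beta$ is horizontal too, because $D$ preserves the bracket of $\Rep(A,2\alpha)$.

\subsection{Linearised flows}

Let $X_1,\dots,X_r$ be commuting regular vector fields on a smooth irreducible affine variety $R$, with local flow $\varphi_t$, $t\in\CC^r$. Let $F_M$ be the Zariski closure of the local orbit $\{\varphi_t(M)\}$. It is irreducible and invariant under the flows. A proper closed invariant subset of $F_M$ cannot contain $M$. In particular, $M$ is a smooth point of $F_M$, and a constant combination of the $X_i$ that vanishes at $M$ vanishes on $F_M$.

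\begin{defn}
The flows are \emph{linearised at $M$} if there is a birational map from $F_M$ to a connected commutative algebraic group which takes the $X_i$ to invariant vector fields.
\end{defn}

This applies to the hierarchy of a Lax matrix. Indeed, on $R$ every $D_k$ is a combination of $D_1,\dots,D_{mN}$ whose coefficients are first integrals.

We shall use twice the following consequence of Cramer's rule.
\begin{itemize}
\item[$(*)$] Let $f_j(z,t)$ be finitely many holomorphic functions on a product of connected domains. Suppose that they are linearly dependent as functions of $t$, for a set of $z$ which lies in no proper analytic subset. Then they satisfy a non-trivial linear relation whose coefficients are holomorphic functions of $z$.
\end{itemize}
The next lemma is a form of the classical link, due to Weierstrass and Painlev\'e, between addition theorems and algebraic groups.

\begin{lem}\label{Lem:Add}
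Put $\gamma(t)=\varphi_t(M)$. Suppose that, for each small $\delta\in\CC^r$, the coordinates of $\gamma(t+\delta)$ are rational functions of $\gamma(t)$. Then the flows are linearised at $M$.
\end{lem}
\begin{proof}
Through $\gamma$, embed $k=\CC(F_M)$ in the field $\mathcal K$ of meromorphic functions on a small ball. Fix a coordinate $x$. The degrees of the rational expressions for $x(\gamma(t+\delta))$ are bounded on a set of $\delta$ which lies in no proper analytic subset. By $(*)$, the function $x(\gamma(t+\delta))$ of $(t,\delta)$ lies in $\Frac(k\otimes\mathcal K)$. By symmetry it also lies in $\Frac(\mathcal K\otimes k)$. These two fields are linearly disjoint over $\Frac(k\otimes k)$, so it lies in the latter.

We get a rational map $\mu\colon F_M\times F_M\dashrightarrow F_M$ with $\mu(\gamma(t),\gamma(\delta))=\gamma(t+\delta)$. It is commutative and associative, since $\gamma$ has Zariski dense image. For general $\delta$, the map $\mu(-,\gamma(\delta))$ is birational, with inverse $\mu(-,\gamma(-\delta))$. Hence $(a,b)\mapsto(\mu(a,b),b)$ is birational. By Weil's theorem \cite{We}, a variety with such a birational group law is birational to an algebraic group, compatibly with the law. Differentiating the defining identity of $\mu$ shows that the $X_i$ are invariant.
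\end{proof}

\begin{lem}\label{Lem:Spec}
Suppose that the flows are linearised at every point of a dense Zariski open set $R^\circ\subset R$. Let $M_0\in R$.
\begin{enumerate}
\item The flows are linearised at $M_0$.
\item Let $\omega$ be a holomorphic differential form defined near $M_0$. If its pull-back to $F_M$ vanishes for every $M\in R^\circ$, then its pull-back to $F_{M_0}$ vanishes near $M_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a neighbourhood $U$ of $M_0$ on which $\varphi_t$ is defined for $t$ in a fixed ball. Choose a holomorphic disc $z\mapsto M_z$ in $U$, centred at $M_0$ and meeting $R^\circ$. Let $\mathcal O$ be the ring of functions holomorphic on the closed disc. It is a principal ideal domain of characteristic zero, hence excellent.

Let $\mathfrak p\subset\mathcal O\otimes\CC[R]$ be the prime ideal of functions vanishing at all points $(z,\varphi_t(M_z))$. Its zero scheme $\cF$ is flat over the disc. In each bounded degree, $\mathfrak p$ is the kernel of a matrix over $\mathcal O$, and the rank of this matrix drops at finitely many points. Therefore, for $z$ outside a countable set, we have $\cF_z=F_{M_z}$ and $M_z\in R^\circ$.

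(1) Fix a small $\delta$ and a coordinate $x$, and put $y=x\circ\varphi_\delta$. For $z$ as above, $\varphi_\delta$ is a translation on $\cF_z$, so $y$ agrees on $\cF_z\cap U$ with a rational function. By $(*)$, there are $P,Q\in\mathcal O\otimes\CC[R]$ with $Q\notin\mathfrak p$ such that $Qy=P$ at the points $(z,\varphi_t(M_z))$. Orbits are Zariski dense, so $Qy=P$ holds on $\cF_z\cap U$ for $z$ outside a countable set. By flatness these fibres are dense, and the identity holds on $\cF$ near $(0,M_0)$.

At this point the analytic local ring of $\cF$ is reduced, by excellence, and it is faithfully flat over the algebraic local ring. So $Q$ divides $P$ in the algebraic local ring, and the quotient is $y$. Restricting to the points $(0,\varphi_t(M_0))$ gives the hypothesis of Lemma \ref{Lem:Add}.

(2) The assumption gives $\omega\wedge dz=0$ on the smooth part of $\cF$ near $(0,M_0)$. Take a resolution of $\cF$ on which the preimage of $\{0\}\times F_{M_0}$ is a divisor, and a component $C$ of this divisor which dominates $F_{M_0}$. Near a general point of $C$ we have $z=w^j$, where $w$ is an equation of $C$. Then $\omega\wedge dw=0$, so $\omega$ vanishes on $C$, and hence on $F_{M_0}$.
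\end{proof}

\section{From involutivity to a current algebra}\label{S:Current}

Fix a double (quasi-)Poisson bracket on $A$, a Lax matrix $L$, and a point $M_0\in\Rep(A,\alpha)$. Let $\lambda_1,\dots,\lambda_r$ be simple eigenvalues of $L(M)$, defined for $M$ near $M_0$, whose differentials at $M_0$ are linearly independent. Put $l_i=\lambda_i-\lambda_i(M_0)$.

\subsection{Eigenvalues as non-commutative variables}

Let $\hA$ be the completion of $\sA$ along the kernel of $M_0\colon\sA\to\CC$, and let $\fm$ be its maximal ideal. By formal smoothness, $\hA$ is an algebra of non-commutative power series, and any lift of a basis of $\fm/\fm^2=T^*_{M_0}R$ generates it freely \cite{CQ}. The double bracket extends to $\hA$ by continuity. From now on, tensor products of $\hA$ are completed, and ideals and commutator subspaces are closed. For an ideal $I$, we write $I^{(k)}$ for the kernel of $\hA^{\otimes k}\to(\hA/I)^{\otimes k}$.

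The matrix $L$ gives a square matrix $\sL$ of size $mN$ over $\hA$, which reduces to $L(M_0)$ modulo $\fm$. It is conjugate over $\hA$ to a block diagonal matrix
\begin{equation}\label{Eq:Block}
 \operatorname{diag}\big(\lambda_1(M_0)+\Lambda_1,\ \dots,\ \lambda_r(M_0)+\Lambda_r,\ \sL'\big),\qquad\Lambda_i\in\fm .
\end{equation}
Indeed, the blocks have disjoint spectra modulo $\fm$, so the off-diagonal blocks can be removed degree by degree. The abelianisation of $\Lambda_i$ is $l_i$. Hence $\Lambda_1,\dots,\Lambda_r$ are part of a free generating set of $\hA$.

\begin{lem}\label{Lem:Lambda}
We have $\{\Lambda_i^k,\Lambda_j^l\}\in[\hA,\hA]$ for all $i,j,k,l$. Moreover, $\dgal{a,b,\Lambda_i}\in(\Lambda_i)^{(3)}$ for all $a,b\in\hA$.
\end{lem}
\begin{proof}
Take polynomials $p$ which agree with $(x-\lambda_i(M_0))^k$ to high order at $\lambda_i(M_0)$, and which vanish to high order at the other eigenvalues of $L(M_0)$. By \eqref{Eq:Block}, $\tr p(\sL)$ tends to $\Lambda_i^k$ in $\hA/[\hA,\hA]$. The classes $\tr p(\sL)$ are in involution, which gives the first claim.

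For the second, it suffices to treat the case where $a,b$ are generators of $\sA$. Then $\partial=\dgal{a,b,-}$ is a derivation with values in the outer bimodule $\hA^{\otimes3}$. By \eqref{Eq:Inner} and \eqref{Eq:RootJac}, we have $\partial\sL=\sL\Theta-\Theta\sL$ for some matrix $\Theta$ over $\hA^{\otimes3}$. Subtracting a scalar from $\sL$, assume that $\lambda_i(M_0)=0$. By \eqref{Eq:Block}, there are a column $v$ and a row $w$ such that $\sL v=v\Lambda_i$, $w\sL=\Lambda_iw$ and $wv=1$. Since $\Lambda_i=w\sL v$, we get
\[
 \partial\Lambda_i=(\partial w)v\Lambda_i+\Lambda_iw\Theta v-w\Theta v\Lambda_i+\Lambda_iw(\partial v)\in(\Lambda_i)^{(3)}.\qedhere
\]
\end{proof}

\subsection{The constraint ideal}

\begin{prop}\label{Pr:Current}
There are elements $\Phi_{i,a}\in\fm$, for $1\leq i\leq r$ and $a\geq1$, such that $\Phi_{i,1}=\Lambda_i$ and
\begin{equation}\label{Eq:Current}
 \dgal{\Phi_{i,a},\Phi_{j,b}}\equiv\delta_{ij}\,(\Phi_{i,a+b}\otimes1-1\otimes\Phi_{i,a+b})\mod I_{a+b-1}^{(2)} ,
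\end{equation}
where $I_n$ is the ideal generated by the $\Phi_{i,a}$ with $a\leq n$. In particular, the ideal $I\subset\fm$ generated by all the $\Phi_{i,a}$ contains the $\Lambda_i$ and satisfies $\dgal{I,I}\subset I^{(2)}$.
\end{prop}
\begin{proof}
Suppose that the $\Phi_{i,a}$ are defined for $a\leq n$, and that \eqref{Eq:Current} holds for $a+b\leq n$. Put $B=\hA/I_n$. For $1\leq a\leq n$, let $\psi^{ij}_a\in B^{\otimes2}$ be the class of $\dgal{\Phi_{i,a},\Phi_{j,n+1-a}}$. Antisymmetry reads
\begin{equation}\label{Eq:Anti}
 \psi^{ji}_{n+1-a}=-(\psi^{ij}_a)^\circ .
\end{equation}
We must show that $\psi^{ij}_a=\delta_{ij}(f\otimes1-1\otimes f)$, where $f$ lies in the maximal ideal of $B$ and depends only on $i$. We can then take for $\Phi_{i,n+1}$ any lift of $f$.

\emph{The case $n=1$.} We identify $B$ with the power series in the free generators other than the $\Lambda_i$. Put $u=\dgal{\Lambda_i,\Lambda_j}$ and $\psi=\psi^{ij}_1$. Modulo commutators, $\{\Lambda_i^2,\Lambda_j^3\}=6\,u'\Lambda_iu''\Lambda_j^2$. By Lemma \ref{Lem:Lambda}, its part of total degree $3$ in the $\Lambda$'s gives
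\[
 \psi'\Lambda_i\psi''\Lambda_j^2\in[\hA,\hA].
\]
Let $w',w''$ be words in the generators of $B$. If $i\neq j$, the cyclic word $w'\Lambda_iw''\Lambda_j^2$ determines the pair $(w',w'')$, so $\psi=0$. If $i=j$ and both words are non-empty, this cyclic word again comes from no other pair. So $\psi\in B\otimes1+1\otimes B$, and \eqref{Eq:Anti} gives $\psi=f\otimes1-1\otimes f$. We remove the constant term of $f$.

\emph{The case $n\geq2$.} Take $b,c\geq1$ with $b+c=n$. By Lemma \ref{Lem:Lambda} and cyclic symmetry, $\dgal{\Phi_{i,1},\Phi_{j,b},\Phi_{k,c}}$ vanishes in $B^{\otimes3}$. We expand the inner brackets using \eqref{Eq:Current}. The error terms do not contribute, because $\dgal{I_p,I_q}\subset I_n^{(2)}$ whenever $p+q\leq n$. We obtain
\begin{equation}\label{Eq:Cocycle}
 \delta_{jk}\,(\psi_1^{ij})_{12}+\delta_{ki}\,(\psi_b^{jk})_{23}+\delta_{ij}\,(\psi_c^{ki})_{31}=0,
\end{equation}
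where the outer subscripts indicate the tensor slots.

For $i=k\neq j$, this gives $\psi_b^{ji}=0$ when $b<n$. The case $b=n$ follows from \eqref{Eq:Anti}.

For $i=j=k$, we drop the upper indices. By \eqref{Eq:Anti}, the relation \eqref{Eq:Cocycle} becomes
\[
 (\psi_{b+1})_{13}=(\psi_1)_{12}+(\psi_b)_{23},\qquad1\leq b<n.
\]
Applying the augmentation $B\to\CC$ in the second slot, or in the third, shows that every $\psi_a$ has the form $f_a\otimes1+1\otimes g_a+\kappa_a$. Here $f_a,g_a$ lie in the maximal ideal and $\kappa_a\in\CC$. The relation then says
\[
 f_{b+1}=f_1,\qquad g_1+f_b=0,\qquad g_{b+1}=g_b,\qquad\kappa_{b+1}=\kappa_1+\kappa_b .
\]
Hence $f_a=-g_a=f_1$ and $\kappa_a=a\kappa_1$. Finally, \eqref{Eq:Anti} gives $\kappa_n=-\kappa_1$. So $(n+1)\kappa_1=0$, and all the $\kappa_a$ vanish.
\end{proof}

\begin{rem}
Without its error term, \eqref{Eq:Current} is the bracket between the Taylor coefficients of a Lax matrix with a rational $r$-matrix. In this sense, involutivity produces a formal spectral parameter.
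\end{rem}

\section{From the current algebra to linear flows}\label{S:Linear}

\begin{thm}\label{Thm:Main}
Let $A$ be a formally smooth double (quasi-)Poisson algebra with a Lax matrix $L$. Let $R$ be an irreducible component of $\Rep(A,\alpha)$ which contains a regular point.
\begin{enumerate}
\item The hierarchy of $L$ is linearised at every point $M\in R$.
\item Let $M\in R$ be simple. Assume that $M$ is regular, or that the Poisson structure of $\cM$ has constant rank near $[M]$. Then the image of $T_MF_M$ in $T_{[M]}\cM$ is an isotropic subspace of the tangent space to the symplectic leaf.
\end{enumerate}
\end{thm}

We first work at a regular point $M_0$, and we put $F=F_{M_0}$.

\subsection{Two families of connections}

Near $M_0$, each root of $\chi_M$ is a holomorphic function of the $\tr L^k$, and conversely. So the Hamiltonian vector fields of the roots commute and preserve the spectrum. They have the same orbits as the hierarchy. Choose roots $\lambda_1,\dots,\lambda_r$ whose Hamiltonian vector fields $X_1,\dots,X_r$ form a basis of the tangent space to the orbit at $M_0$. We may assume that $r\geq1$. The differentials $d\lambda_i$ are then independent at $M_0$, so Section \ref{S:Current} applies. On $F$, the $D_k$ are constant combinations of the $X_i$, and it suffices to linearise the flow $\varphi_t$ of the $X_i$.

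Let $\widetilde R\to R$ be the \'etale map on which the points carry a choice of $r$ distinct simple eigenvalues. The $l_i$ and the $X_i$ are regular on $\widetilde R$. The spectrum is constant on $F$, so we may view $F$ as a subvariety of $\widetilde R$, on which all $l_i$ vanish. Let $F^\circ$ be its smooth locus.

Blow up $\widetilde R\setminus\operatorname{Sing}F$ along $F^\circ$, and remove the strict transforms of the divisors $\{l_i=0\}$. Call the result $R'$. Since $dl_i(M_0)\neq0$, each $l_i$ is a reduced equation of the exceptional divisor $R'_0\subset R'$. This divisor is a dense open subset of the projectivised normal bundle of $F^\circ$. The flows lift to $R'$, and on $R'_0$ they come from a linear flow on the normal bundle. Hence every trajectory in $F^\circ$ lifts through any point of $R_0'$ above it. We set
\[
 T=F^\circ\times R',\qquad T_0=F^\circ\times R'_0 .
\]
We write $s_i$ for the function $l_i$ on the second factor, and $s=s_1$. Both $T$ and $T_0=\{s=0\}$ are smooth, $T_0$ is irreducible, and the ratios $s_i/s$ are invertible. The map $T_0\to F^\circ\times F^\circ$ is open, so we have the following property.
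\begin{itemize}
\item[(D)] The flows of the $(X_i,0)$ and $(0,X_i)$, started from the fibre of $T_0$ over $(M_0,M_0)$, sweep out a Zariski dense subset of $T_0$.
\end{itemize}

Consider a triangular representation whose diagonal blocks $M,M'$ have nearly equal eigenvalues $\lambda_i,\lambda_i'$. This pair is separated from the rest of the spectrum. So $l_i+l_i'$ and $\frac12(l_i^2+l_i'^2)$ extend to holomorphic functions of the $\tr L^k$ on a neighbourhood in $\Rep(A,2\alpha)$. Along $E$ and $E^\circ$, their Hamiltonian vector fields are combinations of the $D_k$. The coefficients are rational functions of the $\lambda_j,\lambda_j'$ and of the characteristic polynomials of $L(M)$ and $L(M')$, and they are regular where $\lambda_i=\lambda_i'$.

We pull back $E,E^\circ,\Omega,\Omega^\circ$ to a neighbourhood of $T_0$ in $T$, where $l_i=0$ and $l_i'=s_i$. We obtain two families of connections on these bundles:
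\begin{itemize}
\item $\nabla_i$ comes from the Hamiltonian $l_i+l_i'$. It is regular, and it acts along $(X_i,X_i)$.
\item $\nabla_i'$ comes from the Hamiltonian vector field of $\frac12(l_i^2+l_i'^2)$, divided by $s_i$. It acts along $(0,X_i)$, and it has at most a simple pole along $T_0$.
\end{itemize}
These are combinations of the $D_k$ whose coefficients are first integrals. Hence they all commute, they kill $s$, and $e,\iota_\zeta,\beta$ are horizontal.

\subsection{A bound on the poles}

A product of $k$ operators $\nabla_i'$ could have a pole of order $k$. We show that the order never exceeds one.

Fix $q\in T_0$ above $(M_0,M_0)$, and a formal arc through $q$ in $\{M_0\}\times R'$, parametrised by $s$. Moving the arc by the flows in the two factors gives a morphism
\[
 \operatorname{Spec}S\to T,\qquad S=\CC[[t,t',s]],
\]
under which $\nabla_i'$ acts along $\partial/\partial t_i'$. We denote pull-backs by a subscript $S$. The two projections give morphisms $M,M'\colon\hA\to S$.

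The vector field $X_i$ is induced by the derivation $\{\Lambda_i,-\}$, which preserves the ideal $I\subset\fm$ of Proposition \ref{Pr:Current}. Therefore
\begin{equation}\label{Eq:Vanish}
 M(I)=0,\qquad M'(I)\subset sS,\qquad M'(\Lambda_i)=s_i .
\end{equation}

\begin{lem}\label{Lem:Pole}
Let $\cQ\subset\Omega^\circ_S[s^{-1}]$ be the smallest $S$-submodule which contains $s\Omega^\circ_S$ and is stable under all the $\nabla_i'$. Then:
\begin{enumerate}
\item $\cQ\subset s\Omega_S^\circ+S\,\bd^\circ I$, and $\langle\cQ,\iota_\zeta\rangle\subset sS$ for all $\zeta$;
\item the submodule $sE_S+\beta(\cQ)$ of $E_S$ is stable under all the $\nabla'_i$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{Eq:Block}, the Hamiltonian $\frac12(l_i^2+l_i'^2)$ equals $\frac12\tr\Lambda_i^2$ on the formal neighbourhood of $M_0\oplus M_0$. Its vector field is induced by the derivation $a\mapsto u'\Lambda_iu''$, where $u=\dgal{\Lambda_i,a}$. Using \eqref{Eq:Leib} and \eqref{Eq:Vanish}, we find
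\begin{align}
 \nabla_i'\,\bd a&=M'(u'')\,\bd u'+s_i^{-1}M(u')M'(u'')\,\bd\Lambda_i,\label{Eq:Conn}\\
 \nabla_i'\,\bd^\circ a&=M'(u')\,\bd^\circ u''+s_i^{-1}M'(u')M(u'')\,\bd^\circ\Lambda_i.\label{Eq:ConnOp}
\end{align}

(1) Put $J=s\Omega_S^\circ+S\,\bd^\circ I$. By \eqref{Eq:ConnOp}, we have $\nabla_i'(s\Omega^\circ_S)\subset s\Omega^\circ_S+S\,\bd^\circ\Lambda_i\subset J$. If $a\in I$, then $u\in I^{(2)}$, so \eqref{Eq:Vanish} and \eqref{Eq:ConnOp} give $\nabla_i'\bd^\circ a\in J$. Thus $J$ is stable, and it contains $\cQ$. Next, since $\iota_\zeta$ is horizontal, the condition $\langle-,\iota_\zeta\rangle\in sS$ defines a stable submodule. It contains $s\Omega_S^\circ$, hence $\cQ$.

(2) Choose $a$ such that $X_i(a)$ does not vanish at $M_0$. Then $M'(u')M(u'')$ is a unit of $S$. Multiplying \eqref{Eq:ConnOp} by $s$ shows that $\bd^\circ\Lambda_i\in\cQ$. Now dualise \eqref{Eq:Conn} and use \eqref{Eq:beta}. For $\xi\in E_S$ this gives
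\[
 \nabla_i'\xi\equiv-s_i^{-1}\langle\xi,\bd\Lambda_i\rangle\,\beta(\bd^\circ\Lambda_i)\mod E_S .
\]
Hence $\nabla_i'(sE_S)\subset sE_S+\beta(\cQ)$. Finally, $\beta(\cQ)$ is stable because $\beta$ is horizontal.
\end{proof}

\begin{prop}\label{Pr:Bundle}
There is a Zariski open set $T_0^\circ\subset T_0$, invariant under the flows in both factors and meeting the fibre over $(M_0,M_0)$, which carries the following data:
\begin{enumerate}
\item an algebraic vector bundle $\mathcal B$ with commuting regular connections $\nabla_i,\nabla_i'$;
\item a subbundle $K\subset\mathcal B$ which is stable under the $\nabla_i$;
\item a horizontal section $\bar e$ of $\mathcal B$ such that, above $(M,M')$, we have $\bar e\in K$ if and only if $M=M'$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\xi$ be a section of $E$ over $R\times R$, and apply any product of the $\nabla_i'$ to $s\xi$. Suppose that the result has a pole along $T_0$. By Lemma \ref{Lem:Pole}, its leading coefficient vanishes on the orbit of every point of $T_0$ above $(M_0,M_0)$. This contradicts (D). So all these sections are regular, and they generate a coherent sheaf $E^\flat$ with
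\[
 sE\subset E^\flat\subset E.
\]
It is stable under the $\nabla_i'$ by construction. It is stable under the $\nabla_i$ because they preserve $sE$ and commute with the $\nabla_j'$. On $T_0$, put
\[
 \mathcal B=E^\flat/sE^\flat,\qquad K=sE/sE^\flat\simeq E/E^\flat,\qquad V=E^\flat/sE .
\]

Let $T_0^\circ$ be the dense open set where $\mathcal B$ is locally free. The Fitting ideals of $\mathcal B$ are preserved by any vector field along which $\mathcal B$ has a connection. So $T_0^\circ$ is invariant, and by (D) it meets the fibre over $(M_0,M_0)$.

Near $T_0^\circ$ the sheaf $E^\flat$ is locally free, since it has no $s$-torsion. Hence $E/E^\flat$ has projective dimension at most one on $T$. It is then a maximal Cohen--Macaulay module on the smooth variety $T_0^\circ$, so it is locally free. The exact sequences
\[
 0\to V\to E|_{T_0}\to K\to0,\qquad0\to K\to\mathcal B\to V\to0
\]
are therefore sequences of vector bundles on $T_0^\circ$. This proves (1) and (2).

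The class of $se$ in $\mathcal B$ is horizontal. It vanishes above $(M_0,M_0)$, because $e$ does. By (D) it vanishes on $T_0^\circ$, which means that $e$ is a section of $E^\flat$ there. Let $\bar e$ be its class in $\mathcal B$. It is horizontal, and its image in $\mathcal B/K=V\subset E|_{T_0}$ is $M-M'$. This proves (3).
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(1)]
By Lemma \ref{Lem:Spec}(1), it suffices to treat the regular point $M_0$. Let $P\to T_0^\circ$ be the frame bundle of $\mathcal B$, and let $b$ be the rank of $\mathcal B$. The connections $\nabla_i-\nabla_i'$ and $\nabla_i'$ define commuting regular vector fields $Y_i$ and $Y_i'$ on $P$. They cover $(X_i,0)$ and $(0,X_i)$, and their flows exist as long as the flows on $F^\circ\times F^\circ$ do.

Writing $K$ and $\bar e$ in a frame defines a morphism
\[
 g\colon P\to\operatorname{Gr}(\CC^b)\times\CC^b ,
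\]
which is constant along the $Y_i+Y_i'$. By Proposition \ref{Pr:Bundle}(3), the value of $g$ at a point determines whether this point lies above the diagonal of $F\times F$.

Choose $p_0\in P$ above $(M_0,M_0)$. Choose a neighbourhood $U$ of $M_0$ in $F^\circ$, and a ball $\Delta\subset\CC^r$ around $0$, such that $\varphi_\sigma$ is defined on $U$ for all $\sigma\in\Delta$. Fix a small $\delta\in\Delta$, and put $p=\exp(\delta Y')p_0$. Let $W\subset P$ be the Zariski closure of the local orbit $\{\exp(t(Y+Y'))p\}$.

Each finite jet at $\sigma=0$ of the map $\sigma\mapsto g(\exp(\sigma Y)w)$ is a regular function of $w\in P$. It is constant along the $Y_i+Y_i'$, since all the vector fields commute. So it is constant on $W$.

Now let $w\in W$ lie above $(M,M')$, with $M\in U$. The maps $g(\exp(\sigma Y)w)$ and $g(\exp(\sigma Y)p)$ are holomorphic in $\sigma\in\Delta$ and have the same Taylor series, so they coincide. At $\sigma=\delta$ we get
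\[
 g(\exp(\delta Y)w)=g\big(\exp(\delta(Y+Y'))p_0\big)=g(p_0).
\]
Hence $\exp(\delta Y)w$ lies above the diagonal, that is, $M'=\varphi_\delta(M)$.

Let $\Gamma\subset F\times F$ be the closure of the image of $W$. It is irreducible and it contains the points $(\varphi_t(M_0),\varphi_{t+\delta}(M_0))$, so it dominates the first factor. The image of $W$ contains a dense open subset of $\Gamma$. We have just shown that this subset has at most one point above each point of $U$. Thus the first projection $\Gamma\to F$ is birational, and $\varphi_{t+\delta}(M_0)$ is a rational function of $\varphi_t(M_0)$. We conclude by Lemma \ref{Lem:Add}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(2)]
Assume first that $M=M_0$ is regular. Take $q\in T_0^\circ$ above $(M_0,M_0)$, and let $\cQ(q)\subset T^*_{M_0}R$ be the space of values at $q$ of the module $\cQ$ from Lemma \ref{Lem:Pole}.

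On $T_0^\circ$, the section $e=M-M'$ lies in the subbundle $V$, and it vanishes at $q$. So its derivatives at $q$ lie in $V(q)$. Together with Lemma \ref{Lem:Pole}(2), this gives
\[
 T_{M_0}F\subset V(q)\subset\beta(\cQ(q)).
\]
By Lemma \ref{Lem:Pole}(1), the covectors in $\cQ(q)$ vanish on the $\Gl_\alpha$-orbit, so they come from $T^*_{[M_0]}\cM$. They are also differentials of elements of $I$. Since $\dgal{I,I}\subset I^{(2)}$ and $I\subset\fm$, the Poisson tensor vanishes on any two of them. So the corresponding Hamiltonian vectors form an isotropic subspace of the tangent space to the leaf, and this subspace contains the image of $T_{M_0}F$.

Assume now that the rank is constant near $[M]$. Take Darboux coordinates $(x_j,y_j,c_k)$ near $[M]$, where the $c_k$ are Casimir functions. Pull back the forms $\sum_jdx_j\wedge dy_j$ and $dc_k$ to a neighbourhood of $M$. Let $M_1$ be regular. By part (1), a general point of $F_{M_1}$ has the same orbit closure as $M_1$, and it is regular too. So the forms vanish on $F_{M_1}$ by the first case. By Lemma \ref{Lem:Spec}(2), they vanish on $F_M$.
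\end{proof}

\section{Hierarchies without a Hamiltonian structure}\label{S:Branch}

In this section $A$ carries no bracket. Let $\mathfrak a$ be a vector space of commuting derivations of $A$ over $A_0$, and let $R$ be an irreducible component of $\Rep(A,\alpha)$.

\begin{defn}
We say that $\mathfrak a$ \emph{separates} $D\in\mathfrak a$ on $R$ if, for general $(M,M')\in R\times R$, some element of $\mathfrak a$ vanishes at $M$ and agrees with $D$ at $M'$.
\end{defn}

Suppose, for example, that $\mathfrak a$ consists of derivations $D_p$ indexed by polynomials $p$, and that the value of $D_p$ at $M$ is linear in $p(h(M))$ for a fixed $h\in A$. If $h$ has no constant eigenvalue on $R$, then every $D_p$ is separated, by interpolation. The hierarchies $\dot u=[p(u),c]$ and $\dot u=u\,p(c)\,u$, with $\dot c=0$, from \cite{MS} are of this kind.

\begin{thm}\label{Thm:Branch}
Suppose that $\mathfrak a$ separates $D$ on $R$. If a solution of $\dot M=M\circ D$ in $R$ can be continued analytically once around a circle in the time plane, then it returns to its initial value. In particular, no solution has an isolated branch point, of finite or infinite order.
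\end{thm}
\begin{proof}
Choose $D_1,\dots,D_k\in\mathfrak a$ whose values form a basis of the span of $\mathfrak a$ at a general point of $R\times R$. Then $(0,D)=\sum_jf_j\,(D_j,D_j)$, for rational functions $f_j$ which are regular off a hypersurface $\Sigma\subset R\times R$. For $(M,M')\notin\Sigma$, put $\widetilde D=\sum_jf_j(M,M')D_j\in\mathfrak a$. Since $\widetilde D$ commutes with $D$, it vanishes along the whole $D$-trajectory of $M$, and it equals $D$ along that of $M'$.

Write the circle as $c(\theta)=t_0+\rho\exp(i\theta)$, and let $M_0$ be the initial value of the solution. There are a thin complex rectangle $\Xi$ around $[0,2\pi]$ and a ball $U$ around $M_0$ with the following property. For $M\in U$, the solution with value $M$ at time $c(0)$ has a value $M(\theta)$ at time $c(\theta)$, which is holomorphic in $(\theta,M)\in\Xi\times U$.

Pull back $E$ along $(\theta,\theta',M,M')\mapsto(M(\theta),M'(\theta'))$. For $(M,M')\notin\Sigma$, the commuting derivations $D-\widetilde D$ and $\widetilde D$ define a flat connection along $\Xi\times\Xi$, for which $e$ is horizontal. For $\theta$ near the interval $[0,\pi/2]$, let
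\[
 G(\theta;M,M')\colon E_{(M(\pi-\theta),\,M'(\pi+\theta))}\longrightarrow E_{(M(\theta),\,M'(2\pi-\theta))}
\]
be the parallel transport. It is holomorphic for $(M,M')\notin\Sigma$, and it takes $e$ to $e$.

The two time increments in this transport are equal:
\[
 c(\theta)-c(\pi-\theta)=2\rho\cos\theta=c(2\pi-\theta)-c(\pi+\theta).
\]
For $\theta$ close to $\pi/2$, the map $G$ is therefore the flow of $D$ on $E$ for the short time $2\rho\cos\theta$. For such $\theta$, it is holomorphic on all of $U\times U$. By Hartogs' theorem, $G$ extends across $\Sigma$ for every $\theta$. Indeed, at a smooth point of $\Sigma$, the negative Laurent coefficients of $G$ are holomorphic in $\theta$ and vanish near $\pi/2$. The remaining points form a set of codimension at least two.

Finally, take $\theta=0$ and $M=M'=M_0$. The section $e$ vanishes at $(M_0(\pi),M_0(\pi))$, so it vanishes at $(M_0(0),M_0(2\pi))$.
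\end{proof}

\section{Applications}\label{S:Appl}

\subsection{Free algebras and free groups}

\begin{proof}[Proof of Theorem \ref{Thm:Free}]
We may assume that $h\notin\CC$. Adjoin a free generator $z$ to $A$, so that $[h,z]\neq0$. Free groups are residually finite, and free algebras embed in their group algebras. Hence $[h,z]$ is non-zero in some representation of each large dimension $p$.

Take $p$ prime. By Amitsur's theorem \cite{Am}, generic $p\times p$ matrices generate a division algebra of degree $p$. The element $h$ is not central in it, so it generates a subfield of degree $p$ over the centre. Its characteristic polynomial is thus irreducible, with simple and non-constant roots.

It follows that $h$ has simple spectrum on a direct sum of $N$ general representations of dimension $p$. So the irreducible variety $\Rep(A,pN)$ contains a regular point. Apply Theorem \ref{Thm:Main}(1) at $M^{\oplus p}$. The orbit closure of this point is isomorphic to $F_M$, compatibly with the flows.
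\end{proof}

\subsection{Symplectic leaves}

\begin{cor}\label{Cor:MF}
In the setting of Theorem \ref{Thm:Main}, let $Z\subset\cM$ be a smooth irreducible locally closed subvariety which is invariant under the flows and is a symplectic submanifold of a leaf. Assume that its general point satisfies the hypothesis of Theorem \ref{Thm:Main}(2). Then the rational first integrals of the hierarchy form a Poisson subfield of $\CC(Z)$. Its very general level sets are isotropic, and they are birational to commutative algebraic groups on which the flows are linear.
\end{cor}

The existence of a Poisson algebra of integrals with isotropic level sets is integrability in the sense of \cite{MF}.

\begin{proof}
The flows on $Z$ are Hamiltonian, so their integrals are closed under the bracket. By Bonnet's theorem \cite{Bo}, the Zariski closure of a very general leaf of an algebraic foliation is the closure of a level set of its field of rational first integrals. In our case such a level set is dominated by some $F_M$, so it is isotropic by Theorem \ref{Thm:Main}(2).

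Let $G$ be the group birational to $F_M$. The function field $k$ of the level set is a subfield of $\CC(G)$, and it is stable under the vector fields of the hierarchy. Consider the closure in $G\times G$ of the equivalence relation defined generically by $k$. It is invariant under the diagonal flows. These flows are Zariski dense in $G$, so it is invariant under the diagonal action of $G$. Thus $k$ is invariant under translations, and it is the function field of a quotient group of $G$.
\end{proof}

\subsection{The modified Kontsevich system in types $A,B,C,D$}

Let $\phi$ be an anti-involution of $A$ which is compatible with the double bracket. The twisted representation spaces of \cite{OS,AF} are the fixed loci in $\Rep(A,\alpha)$ of the involution which combines $\phi$ with the orthogonal or symplectic transposition. Their bracket, given in \cite[\S3--4]{AF}, is obtained by taking invariant extensions of functions. So if $\phi(h)=h$, the twisted flows of the functions $\tr h^k$ are the restrictions of the untwisted ones. Theorems \ref{Thm:Free} and \ref{Thm:Main}(1) hold at every point, and therefore they apply to these flows.

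For $A=\CC\langle u^{\pm1},v^{\pm1}\rangle$, the map $\phi$ inverts $u$ and $v$. The element $h_\lambda$ of \eqref{Eq:hl} is $\phi$-invariant, and it satisfies \eqref{Eq:Inv} by \cite[Lem.~7.2]{AF}.

\begin{cor}\label{Cor:Konts}
Let $\lambda\in\CC$, and let $G$ be $\Gl_N$, $\SO_N$ with $N\geq3$, or $\Sp_N$. The modified Kontsevich hierarchy on $G\times G$ is linearised at every point. On a generic symplectic leaf of $(G\times G)/\!\!/G$, it is integrable by rational functions in the sense of Mishchenko and Fomenko.
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{Thm:Free}. For the second, note that $h_\lambda$ has simple spectrum on general diagonal matrices, so $\Rep(A,N)$ contains regular points.

The leaves of $\cM$ are the components of the loci where the group commutator of the two matrices has a fixed conjugacy class. A general pair in $G\times G$ is a simple representation, and its commutator has distinct eigenvalues. So the Poisson rank of $\cM$ is constant near it. This settles the case $G=\Gl_N$, by Corollary \ref{Cor:MF}.

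In the other cases, the simple locus of $(G\times G)/\!\!/G$ is \'etale over the fixed locus of a Poisson involution of $\cM$, and it has the induced bracket. The leaves of this fixed locus are the components of the fixed loci in the leaves of $\cM$. These are symplectic subvarieties, so Corollary \ref{Cor:MF} applies again.
\end{proof}

\subsection{Hamiltonians in two variables}

\begin{proof}[Proof of Theorem \ref{Thm:Genus}]
The derivations $D=\{H,-\}$ and $D'=\{H',-\}$ commute. On the symplectic surface $\Rep(A,1)$, they induce the Hamiltonian vector fields of $f$ and $f'$. Since $\{f,f'\}=0$, we have $df'=\varrho\,df$ for a rational function $\varrho$, which is non-constant by assumption. For general $(M,M')$, the derivation
\[
 \frac{D'-\varrho(M)D}{\varrho(M')-\varrho(M)}
\]
vanishes at $M$ and agrees with $D$ at $M'$. So Theorem \ref{Thm:Branch} applies to $D$.

Let $C$ be a component of a general level curve of $f$, and let $\eta$ be the form on $C$ dual to $D$. It has no zero or pole on $C$. Suppose that it vanishes to order $k\geq1$ at a point of the smooth completion $\overline C$. In a suitable local coordinate $w$, the time is then $t=w^{k+1}$. The solution can be continued around a small circle about $t=0$, and it does not return to its initial value. This is a contradiction.

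So $\eta$ has no zeros on $\overline C$. Either $\overline C$ has genus one and $\eta$ is holomorphic, or $\overline C=\mathbb P^1$ and $\eta$ is a multiple of $dz$ or of $dz/z$ in a suitable coordinate.
\end{proof}

\begin{rem}
If $h$ satisfies \eqref{Eq:Inv} and has non-constant abelianisation $f$, then Theorem \ref{Thm:Genus} applies with $H=h$ and $H'=h^2$. No lift of $y^2+V(x)$ with $\deg V\geq5$ admits an integral $H'$ as in the theorem.

Now let $f$ be a Laurent polynomial which is non-degenerate with respect to its Newton polygon, and suppose that the origin is interior to this polygon. The genus of a general level curve is the number of interior lattice points \cite{Kh}. So if $f$ has a lift as in Theorem \ref{Thm:Genus}, the polygon is one of the sixteen reflexive polygons, up to $\Gl_2(\mathbb Z)$. The Kontsevich Hamiltonian gives a reflexive pentagon, and $h_\lambda$ with $\lambda\neq0$ gives the reflexive hexagon. Theorem \ref{Thm:Genus} is a necessary condition only, and we do not prove its converse.
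\end{rem}

\end{document}
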